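# AN EXPLICIT HOMOTOPY FOR THE DE RHAM THEOREM IN EXTENDED $L^2$-COHOMOLOGY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of M. Shubin's theorem that the $L^2$-de Rham complex of a closed manifold, twisted by a flat bundle of finitely generated Hilbert modules over a finite von Neumann algebra, is boundedly chain-homotopy equivalent to the combinatorial complex. The two chain maps and the homotopy are each given by one formula, and the combinatorial complex turns out to be a deformation retract. The proof uses Stokes' formula and a change of variables. We also show, without traces or direct integrals, that the spectral truncations of the de Rham complex are finitely generated.

## Introduction

The de Rham isomorphism is induced by integration of forms over simplices. This operation is unbounded in the $L^2$-norm, which is the first difficulty in any $L^2$-version of the theorem. For the extended cohomology of M. Farber [Fa] there is a second one: we need a chain-homotopy equivalence, and the homotopy operators have to be bounded too.

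M. Shubin [S] established such an equivalence by means of the Witten deformation. His proof rests on two results of [BFKM]: a gap in the spectrum of the Witten Laplacian, and an isomorphism between the part of the complex below the gap and the Morse complex.

The shortest alternative known to us goes through A. Weil's Čech–de Rham double complex. Farber [Fa1] compared smooth forms with Čech cochains, and then Sobolev forms with smooth ones. P. Pansu [P] applied the double complex to $L^p$-forms with the graph norm (see also [Se]), and J. Miller [M] adapted his proof to coefficients in Hilbert modules. This method needs a good covering, a Poincaré lemma with estimates on each intersection, a contraction of the Čech rows, and a homological lemma that assembles them. Other approaches use Sobolev spaces of high order ([D], [BFK]) or sheaf theory ([Di], [E]).

The proof below needs none of these tools, and it does not assume the classical de Rham theorem. We embed the manifold in $\mathbb R^N$, extend forms to a tubular neighborhood, and put

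$$(H\omega)(x)=\sum_\sigma w_\sigma(x)\wedge\int_{\text{cone from }x\text{ to }\sigma}\omega .$$

Here $\sigma$ runs over the simplices of a fine triangulation and $w_\sigma$ is the smooth Whitney form of $\sigma$. Stokes' formula gives $dH+Hd=WR-I$, where $R$ is integration over simplices and $W$ is the Whitney map. This identity and the identity $RW=I$ survive when all the simplices are translated by a small vector. Averaging over that vector makes $R$ and $H$ bounded in $L^2$.

The ingredients have well-known sources. The forms $w_\sigma$ and Lemma 3.1 are taken from H. Whitney [W, Ch. IV, §27]. The operator $H$ is modelled on the homotopy of J. Dupont [Du], which acts on piecewise smooth forms inside each simplex separately. We let the cones leave the simplices, so that they can be translated. Averaging over translations goes back to de Rham's regularization. It is used for the Poincaré operator in [IL] and for integrals over simplices in finite element theory [CW]. M. Gromov and Shubin [GS] added a small ball of parameters to make pull-backs bounded in $L^2$. We have not found in the literature the resulting global formula, or the proof based on it.

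Sections 1 and 2 contain the definitions and the statement, and Section 3 contains the proof. Section 4, which is independent of Section 3, treats the second result of [S], on spectral truncations. There we replace the factor decomposition by evaluation of forms at finitely many points.

## 1. Preliminaries

We follow the terminology of [Fa] and [S]. Let $\mathcal A$ be a von Neumann algebra with a fixed finite, faithful, normal trace. A *Hilbert $\mathcal A$-module* is a Hilbert space with an action of $\mathcal A$ which embeds isometrically and $\mathcal A$-linearly into $\ell^2(\mathcal A)\otimes\mathcal K$ for some Hilbert space $\mathcal K$. It is *finitely generated* if one can take $\dim\mathcal K<\infty$.

A *Hilbert $\mathcal A$-complex* is a cochain complex of finite length, formed by such modules and by closed, densely defined $\mathcal A$-linear differentials. Morphisms and homotopy operators must be bounded and $\mathcal A$-linear. They must preserve the domains of the differentials and satisfy the usual identities on those domains.

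Call a complex $D$ *finite* if its modules are finitely generated and its differentials are bounded. Its extended cohomology consists of the objects $\mathcal H^p(D)=(d:D^{p-1}\to\operatorname{Ker}d|_{D^p})$ of Farber's abelian category. They depend only on the chain-homotopy type of $D$.

**Definition 1.1** ([S]). A *finite approximation* of a Hilbert $\mathcal A$-complex $C$ is a finite complex $D$ with a chain-homotopy equivalence $D\to C$. If one exists, $C$ is called *Fredholm*, and its *extended cohomology* is $\mathcal H^*(D)$.

Let $X$ be a connected space with a finite CW-structure $K$, and let $\Gamma=\pi_1(X)$. Let $E$ be a flat bundle over $X$ whose fiber $M$ is a finitely generated Hilbert $\mathcal A$-module. The monodromy consists of bounded $\mathcal A$-linear automorphisms, which need not be unitary. The *combinatorial complex* is the finite complex of cellular cochains with local coefficients,

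$$C^\bullet(K,E)=\operatorname{Hom}_{\mathbb Z\Gamma}(C_\bullet(\tilde K),M).$$

Its chain-homotopy type does not depend on $K$. Indeed, by cellular approximation two CW-structures give chain-homotopy equivalent complexes of finitely generated free $\mathbb Z\Gamma$-modules. The maps and homotopies involved are finite matrices over $\mathbb Z\Gamma$, so they induce bounded $\mathcal A$-linear operators on cochains.

## 2. De Rham complex

From now on $X$ is a closed smooth manifold, not necessarily orientable. We may assume it connected. Fix a Riemannian metric on $X$ and a smooth Hermitian metric on $E$ compatible with the Hilbert module structure of the fibers. The latter need not be parallel.

Let $\Lambda^p(X,E)$ be the space of smooth $E$-valued $p$-forms, and $L^2\Lambda^p(X,E)$ its $L^2$-completion. We write $|\cdot|$ for pointwise norms and $\|\cdot\|$ for the $L^2$-norm. The flat structure defines the exterior derivative on smooth forms. Its closure $d$ makes $L^2\Lambda^\bullet(X,E)$ a Hilbert $\mathcal A$-complex.

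**Theorem 2.1** ([S, Theorem 3.1]). *For every finite CW-structure $K$ on $X$, the complex $C^\bullet(K,E)$ is a finite approximation of $L^2\Lambda^\bullet(X,E)$. In particular, the de Rham complex is Fredholm, and its extended cohomology is isomorphic to the combinatorial one.*

We shall use three textbook facts about a closed manifold (see [H] and [Mu]):

- it embeds in some $\mathbb R^N$, with a tubular neighborhood;
- it has smooth triangulations of arbitrarily small mesh;
- a smooth self-map sufficiently $C^1$-close to the identity is a diffeomorphism.

## 3. Simplicial approximation

Embed $X$ in $\mathbb R^N$. Choose $\varepsilon>0$ so that the nearest-point projection $\pi$ onto $X$ is a smooth submersion on the open $3\varepsilon$-neighborhood of $X$. Let $T$ be the closed $2\varepsilon$-neighborhood. For $\omega\in\Lambda^\bullet(X,E)$ put $\hat\omega=\pi^*\omega$. This form takes values in the flat bundle $\pi^*E$ and restricts to $\omega$ on $X$. Also $\widehat{d\omega}=d\hat\omega$.

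Let $K$ be a smooth triangulation of $X$ whose simplices have Euclidean diameter less than $\varepsilon$. Simplices are closed and oriented, the vertices positively, and $\partial\sigma=\sum_\tau[\sigma:\tau]\,\tau$. For a vertex $i$ let $U_i\subset X$ be its open star, and let $D_i\subset T$ be the closed ball of radius $2\varepsilon$ centered at $i$. Put

$$U_\sigma=\bigcap_{i\in\sigma}U_i,\qquad D_\sigma=\bigcap_{i\in\sigma}D_i,$$

where $i$ runs over the vertices of $\sigma$. The set $U_\sigma$ meets only the simplices that contain $\sigma$. The set $D_\sigma$ is convex, and its interior contains $U_\sigma$ and all the translates $\sigma+v$ with $|v|\le\varepsilon$.

Let $E_\sigma\cong M$ be the module of flat sections of $\pi^*E$ over $D_\sigma$. Over $D_\sigma$ we regard forms as taking values in the fixed Hilbert space $E_\sigma$, so that they can be integrated. By compactness, the norm of $E_\sigma$ is uniformly equivalent to the norms of the fibers over $D_\sigma$. If $\tau$ is a face of $\sigma$, restriction is an isomorphism $E_\tau\to E_\sigma$. It commutes with integrals, and we omit it from the notation. The combinatorial complex is then

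$$C^p(K,E)=\bigoplus_{\dim\sigma=p}E_\sigma,\qquad(\delta c)_\sigma=\sum_\tau[\sigma:\tau]\,c_\tau .$$

Choose a smooth partition of unity $\{\varphi_i\}$ on $X$ with $\operatorname{supp}\varphi_i\subset U_i$. Its *Whitney forms* are

$$w_{i_0\dots i_p}=p!\sum_{k=0}^p(-1)^k\varphi_{i_k}\,d\varphi_{i_0}\wedge\dots\wedge d\varphi_{i_{k-1}}\wedge d\varphi_{i_{k+1}}\wedge\dots\wedge d\varphi_{i_p}.$$

Such a form is alternating in the indices and is supported in $\bigcap_k\operatorname{supp}\varphi_{i_k}$. So it vanishes unless $(i_0,\dots,i_p)$ spans a $p$-simplex. We thus have one form $w_\sigma$ for each oriented simplex $\sigma$, with compact support in $U_\sigma$. For a vertex, $w_i=\varphi_i$.

**Lemma 3.1** ([W]). *For any such partition of unity,*

$$dw_\tau=\sum_\sigma[\sigma:\tau]\,w_\sigma,\qquad\int_\sigma w_\sigma=1 .$$

**Proof.** Since $\sum\varphi_j=1$ and $\sum d\varphi_j=0$, we have

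$$\sum_jw_{j\,i_0\dots i_p}=(p+1)!\,d\varphi_{i_0}\wedge\dots\wedge d\varphi_{i_p}=dw_{i_0\dots i_p},$$

which is the first formula. For a vertex the second formula says that $\varphi_i(i)=1$, and this holds because $i\notin U_j$ for $j\ne i$. In general, all Whitney forms of degree $\dim\sigma$ except $w_\sigma$ vanish on $\sigma$. Hence for a face $\tau$ of $\sigma$ of codimension one

$$[\sigma:\tau]\int_\sigma w_\sigma=\int_\sigma dw_\tau=\int_{\partial\sigma}w_\tau=[\sigma:\tau]\int_\tau w_\tau ,$$

and we conclude by induction. $\square$

The maps $f_v(x)=\pi(x+v)$ converge uniformly to the identity of $X$ as $v\to0$. We can therefore fix a closed ball $B\subset\mathbb R^N$ about $0$, of positive radius at most $\varepsilon$, such that

$$f_v^{-1}(\operatorname{supp}\varphi_i)\subset U_i\qquad\text{for all }v\in B\text{ and all }i.\tag{3.1}$$

Let $dv$ be the Lebesgue measure on $B$, normalized to have total mass $1$.

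For $v\in B$ consider the cone map

$$G_v:[0,1]\times\sigma\times U_\sigma\to D_\sigma,\qquad G_v(t,y,x)=(1-t)x+t(y+v),$$

and integrate along the fiber $F=[0,1]\times\sigma$:

$$J^v_\sigma\omega=\int_FG_v^*\hat\omega .$$

Our sign convention is $\int_Fa\wedge b=(\int_Fa)\,b$ for forms $a$ on $F$ and $b$ on $U_\sigma$, where $\int_Fa=0$ unless $\deg a=\dim F$. Thus $J^v_\sigma\omega$ is an $E$-valued form on $U_\sigma$ of degree $\deg\omega-\dim\sigma-1$, and is zero if this number is negative. It is jointly smooth in $x$ and $v$.

For a cochain $c$ and a smooth form $\omega$ define

$$Wc=\sum_\sigma w_\sigma\,c_\sigma,\qquad(R_v\omega)_\sigma=\int_{\sigma+v}\hat\omega,\qquad H_v\omega=\sum_\sigma w_\sigma\wedge J^v_\sigma\omega .\tag{3.2}$$

Here $\sigma$ runs over simplices of all dimensions, and $(R_v\omega)_\sigma=0$ unless $\dim\sigma=\deg\omega$. Finally put

$$R=\int_BR_v\,dv,\qquad H=\int_BH_v\,dv .$$

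These operators are $\mathcal A$-linear, and the forms $Wc$ and $H\omega$ are smooth on $X$.

**Theorem 3.2.** (i) *On cochains and smooth forms,*

$$dW=W\delta,\qquad Rd=\delta R,\qquad RW=I,\qquad WR-I=dH+Hd.\tag{3.3}$$

(ii) *The operators $W$, $R$ and $H$ are bounded in the $L^2$-norm.*

**Proof of (i).** It is enough to prove (3.3) for $R_v$ and $H_v$ with a fixed $v\in B$, and then to average. The first identity follows from Lemma 3.1, because the sections $c_\sigma$ are flat. The second is Stokes' formula on $\sigma+v$.

For the third, let $\dim\tau=\dim\sigma$. Suppose that $\pi^*(w_\tau c_\tau)$ is nonzero at a point $z=y+v$ with $y\in\sigma$. Then $y\in U_\tau$ by (3.1), so $\tau=\sigma$. Moreover, the segment from $z$ to $\pi(z)$ lies in $D_\sigma$ and $\pi$ is constant on it, so $c_\sigma(\pi(z))=c_\sigma(z)$. Hence

$$(R_vWc)_\sigma=\Big(\int_\sigma f_v^*w_\sigma\Big)c_\sigma .$$

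Now $f_v^*w_\sigma$ is the Whitney form of the partition of unity $\{\varphi_i\circ f_v\}$. By (3.1), Lemma 3.1 applies to this partition, so the integral equals $1$.

For the fourth, we use Stokes' formula along the fiber,

$$\int_Fd\alpha-(-1)^{\dim F}\,d\int_F\alpha=\int_{\partial F}\alpha ,$$

with $\alpha=G_v^*\hat\omega$ and

$$\partial F=\{1\}\times\sigma-\{0\}\times\sigma-[0,1]\times\partial\sigma .$$

Let $p=\dim\sigma$. At $t=1$ the map $G_v=y+v$ does not depend on $x$, so the integral over $\{1\}\times\sigma$ is $(R_v\omega)_\sigma$. At $t=0$ the map $G_v=x$ does not depend on $y$, so the integral over $\{0\}\times\sigma$ is $\omega$ if $p=0$ and zero otherwise. Thus on $U_\sigma$

$$J^v_\sigma d\omega+(-1)^p\,dJ^v_\sigma\omega+\sum_\tau[\sigma:\tau]\,J^v_\tau\omega=(R_v\omega)_\sigma-\mathbf 1_{\{p=0\}}\,\omega .\tag{3.4}$$

Multiply (3.4) on the left by $w_\sigma$ and sum over $\sigma$. The first term gives $H_vd\omega$. By Lemma 3.1 the third gives $\sum_\tau dw_\tau\wedge J^v_\tau\omega$, so by the Leibniz rule the second and third together give $dH_v\omega$. The right-hand side gives $WR_v\omega-\sum_i\varphi_i\,\omega=WR_v\omega-\omega$. $\square$

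**Proof of (ii).** The boundedness of $W$ is clear from (3.2). Below, $C$ denotes constants that do not depend on $\omega,t,y,x,v$. We claim that for all $t\in[0,1]$ and $y\in\sigma$

$$\int_{U_\sigma}\int_B\big|\hat\omega\big((1-t)x+t(y+v)\big)\big|^2\,dv\,dx\le C\|\omega\|^2 .\tag{3.5}$$

Note that $|\hat\omega(z)|\le C|\omega(\pi(z))|$ on $T$. Since $\pi$ is a submersion and $T$ is compact, Fubini's theorem gives $\int_T|\hat\omega|^2dz\le C\|\omega\|^2$.

As $t\to0$, the self-maps $x\mapsto\pi((1-t)x+ta)$ of $X$ converge to the identity in $C^1$, uniformly in $a\in T$. So there is $t_0>0$ such that for $t\le t_0$ they are diffeomorphisms with Jacobian at least $1/2$. There are now two cases.

- If $t\le t_0$, fix $v$ and use this diffeomorphism, with $a=y+v$, to change the variable $x$. The integral over $x$ is at most $C\|\omega\|^2$.
- If $t\ge t_0$, fix $x$ and replace the variable $v$ by $z=(1-t)x+t(y+v)\in T$. The integral over $v$ is at most $Ct_0^{-N}\int_T|\hat\omega|^2dz$.

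This proves (3.5).

Each $\sigma$ is smoothly parametrized by a standard simplex, whose Lebesgue measure we denote by $dy$. The first derivatives of the maps $G_v$ are uniformly bounded. Hence by the Cauchy–Schwarz inequality

$$\Big|\int_BJ^v_\sigma\omega(x)\,dv\Big|^2\le C\int_0^1\!\int_\sigma\int_B|\hat\omega(G_v(t,y,x))|^2\,dv\,dy\,dt .$$

Integrating over $x\in U_\sigma$, applying (3.5) and summing over $\sigma$, we get $\|H\omega\|\le C\|\omega\|$. Similarly,

$$|(R\omega)_\sigma|^2\le C\int_\sigma\int_B|\hat\omega(y+v)|^2\,dv\,dy\le C\int_T|\hat\omega|^2dz\le C\|\omega\|^2 .\qquad\square$$

**Proof of Theorem 2.1.** Extend $R$ and $H$ to $L^2\Lambda^\bullet(X,E)$ by continuity. Given $\omega\in\operatorname{Dom}(d)$, take smooth forms $\omega_k$ with $\omega_k\to\omega$ and $d\omega_k\to d\omega$. In the limit we obtain $Rd\omega=\delta R\omega$. Also $H\omega_k\to H\omega$, and

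$$dH\omega_k=WR\omega_k-\omega_k-Hd\omega_k\longrightarrow WR\omega-\omega-Hd\omega .$$

Since $d$ is closed, $H\omega\in\operatorname{Dom}(d)$ and (3.3) holds on $\operatorname{Dom}(d)$. So $W$ is a chain-homotopy equivalence with homotopy inverse $R$. By Section 1 the triangulation $K$ can be replaced by any other finite CW-structure. $\square$

**Remark.** Since $RW=I$ exactly, the de Rham complex is the topological direct sum of a copy of $C^\bullet(K,E)$ and the subcomplex $\operatorname{Ker}R$. The bounded operator $(WR-I)H$ contracts this subcomplex.

## 4. Spectral approximation

Let $\Delta=d^*d+dd^*$ be the Laplacian of the Hilbert complex $L^2\Lambda^\bullet(X,E)$. As in any Hilbert complex (see [BL], [GS]), it is self-adjoint and satisfies $(\Delta\omega,\omega)=\|d\omega\|^2+\|d^*\omega\|^2$ on its domain. Its bounded Borel functions preserve $\operatorname{Dom}(d)$ and commute with $d$ and with $\mathcal A$.

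For $\lambda>0$ let $P_\lambda$ be the spectral projection of $\Delta$ for the interval $[0,\lambda]$. Its image $L_\lambda=\bigoplus_pL^p_\lambda$ is a Hilbert $\mathcal A$-submodule.

**Theorem 4.1** ([S, Theorem 5.1]).

(i) *All forms in $L_\lambda$ are smooth.*

(ii) *$L_\lambda$ is a subcomplex with bounded differential.*

(iii) *Its inclusion into $L^2\Lambda^\bullet(X,E)$ is a chain-homotopy equivalence with homotopy inverse $P_\lambda$.*

(iv) *Each module $L^p_\lambda$ is finitely generated.*

Parts (i)–(iii) are proved in the standard way, as in [S]. Only the proof of (iv) is different.

**Proof of (i)–(iii).** Take a coordinate chart with a flat trivialization of $E$. In it $\Delta=\Delta_0\otimes I+Q$, where $\Delta_0$ is the Laplacian on scalar forms and $Q$ is a first-order operator with smooth operator coefficients.

Let $U'\Subset U$ be relatively compact in the chart and let $s\ge0$ be an integer. By interior elliptic regularity for $\Delta_0$,

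$$\|u\|^2_{H^{s+1}(U')}\le C\big(\|\Delta_0u\|^2_{H^{s-1}(U)}+\|u\|^2_{H^s(U)}\big)$$

whenever the right-hand side is finite. Summing over an orthonormal basis of $M$ gives the same statement for $M$-valued forms. We may then replace $\Delta_0$ by $\Delta$, since $Q:H^s\to H^{s-1}$ is bounded.

The operator $\Delta$ maps $L_\lambda$ to itself with norm at most $\lambda$. So induction on $s$ gives $\|\omega\|_{H^s}\le C_s\|\omega\|$ for all $\omega\in L_\lambda$. The Sobolev embedding theorem now yields (i), together with the bound

$$\|\omega\|_{C^1}\le C\|\omega\|,\qquad\omega\in L_\lambda.\tag{4.1}$$

Part (ii) holds because $P_\lambda$ commutes with $d$, and $\|d\omega\|^2\le\lambda\|\omega\|^2$ on $L_\lambda$.

For (iii) put $S=g(\Delta)$, where $g(s)=1/s$ for $s>\lambda$ and $g(s)=0$ otherwise. Then $\|d^*S\|\le\lambda^{-1/2}$, and on $\operatorname{Dom}(d)$

$$I-P_\lambda=\Delta S=d(d^*S)+(d^*S)d .\qquad\square$$

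**Proof of (iv).** We adapt the classical proof that a space of functions satisfying (4.1) is finite-dimensional. By (4.1) there is $C_1$ such that, for every $\omega\in L^p_\lambda$, the function $|\omega|$ is Lipschitz with constant $C_1\|\omega\|$. Choose $\eta>0$ with $C_1\eta\operatorname{vol}(X)^{1/2}<1$, and a finite $\eta$-net $x_1,\dots,x_k$ in $X$. The evaluation map

$$e:L^p_\lambda\to\bigoplus_{j=1}^k\Lambda^pT^*_{x_j}X\otimes E_{x_j}$$

is bounded and $\mathcal A$-linear, and its target is finitely generated. If $e\omega=0$, then $|\omega|\le C_1\eta\|\omega\|$ everywhere. Hence $\|\omega\|\le C_1\eta\operatorname{vol}(X)^{1/2}\|\omega\|$, which forces $\omega=0$.

So $e$ is injective, and in its polar decomposition $e=V|e|$ the operator $V$ is an isometry. It is $\mathcal A$-linear because $e$ and $e^*$ are. Thus $L^p_\lambda$ embeds isometrically into a finitely generated module, and is therefore finitely generated. $\square$

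## References

[BL] J. Brüning, M. Lesch, *Hilbert complexes*, J. Funct. Anal. **108** (1992), 88–132.

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, *Relative torsion for representations in finite type Hilbert modules*, arXiv:dg-ga/9711018.

[BFKM] D. Burghelea, L. Friedlander, T. Kappeler, P. McDonald, *Analytic and Reidemeister torsion for representations in finite type Hilbert modules*, Geom. Funct. Anal. **6** (1996), 751–859.

[CW] S. H. Christiansen, R. Winther, *Smoothed projections in finite element exterior calculus*, Math. Comp. **77** (2008), 813–829.

[Di] P. Dingoyan, *Some mixed Hodge structure on $l^2$-cohomology of covering of Kähler manifolds*, arXiv:1006.2784.

[D] J. Dodziuk, *De Rham–Hodge theory for $L^2$-cohomology of infinite coverings*, Topology **16** (1977), 157–165.

[Du] J. L. Dupont, *Simplicial de Rham cohomology and characteristic classes of flat bundles*, Topology **15** (1976), 233–245.

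[E] P. Eyssidieux, *Towards a $L_2$ cohomology theory for Hodge modules on infinite covering spaces*, arXiv:2203.06950.

[Fa] M. Farber, *Homological algebra of Novikov–Shubin invariants and Morse inequalities*, Geom. Funct. Anal. **6** (1996), 628–665.

[Fa1] M. Farber, *Von Neumann categories and extended $L^2$ cohomology*, K-Theory **15** (1998), 347–405; arXiv:dg-ga/9610016.

[GS] M. Gromov, M. A. Shubin, *Von Neumann spectra near zero*, Geom. Funct. Anal. **1** (1991), 375–404.

[H] M. W. Hirsch, *Differential Topology*, Springer-Verlag, 1976.

[IL] T. Iwaniec, A. Lutoborski, *Integral estimates for null Lagrangians*, Arch. Rational Mech. Anal. **125** (1993), 25–79.

[M] J. G. Miller, *The Euler characteristic and finiteness obstruction of manifolds with periodic ends*, arXiv:math/0206088.

[Mu] J. R. Munkres, *Elementary Differential Topology*, Princeton University Press, 1966.

[P] P. Pansu, *Cohomologie $L^p$: invariance sous quasiisométries*, preprint, 1995.

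[Se] E. Sequeira, *De Rham's theorem for Orlicz cohomology*, arXiv:2109.14192.

[S] M. A. Shubin, *De Rham theorem for extended $L^2$-cohomology*, arXiv:dg-ga/9610007.

[W] H. Whitney, *Geometric Integration Theory*, Princeton University Press, 1957.
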